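\documentclass[twocolumn,amsmath,amssymb,pra,nolongbibliography]{revtex4-2}

\usepackage{physics}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Planar quantum network codes of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum processor or router can connect its users on demand by measuring a graph state prepared in advance. Measurement-based quantum network coding (MQNC) provides a non-blocking switch of this kind, which Rall and Tame fitted onto planar hardware with $4k(k-1)+k$ qubits for $k$ source-destination pairs. In this work, we determine to leading order how small such a switch can be. We construct a planar switch with $\frac{2}{3}k^2+O(k^{5/3})$ qubits and $2k^2+O(k^{5/3})$ controlled phase gates, which gives Bell pairs for any pairing of its terminals after one round of Pauli measurements. We then prove that both leading terms are optimal for planar graph states with terminals on the boundary, even if arbitrary local operations, post-selection and constant infidelity are allowed. The switch routes Majorana modes in place of qubits, so that each gate performs one crossing of two modes. We also map it onto the square and heavy-hex processor layouts, where we show that the optimal sizes are $(1+o(1))k^2$ and $(\frac{10}{3}+o(1))k^2$ qubits.
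\end{abstract}

\maketitle

\section{Introduction}
Quantum networks are expected to link distant devices for cryptography and distributed computation \cite{Kimble,Wehner}, and large processors will need similar networks internally. In both settings many pairs of users compete for the same qubits and links. A switch resolves this competition by supplying entanglement between whichever pairs request it. Since qubits and entangling gates are scarce, it is important to know how many of them a switch needs, particularly on a chip where couplers cannot cross.

Quantum network coding removes the bottleneck of the butterfly network when classical communication is free \cite{Hayashi,Kobayashi}. Its measurement-based form (MQNC) uses a six-qubit graph state as a $2\times2$ switch \cite{Matsuo}, and was tested on a superconducting processor by Pathumsoot et al.\ \cite{Pathumsoot}. Rall and Tame \cite{Rall} later demonstrated teleportation across this code. They also generalized it to $k$ sources and $k$ destinations by joining $k(k-1)/2$ butterflies in a Spanke-Bene\v{s} network \cite{Spanke}, and mapped the result onto square and heavy-hex layouts. Their switch is quoted at $4k(k-1)+k$ qubits, and its butterflies contain $\frac72k(k-1)$ controlled phase gates. Even if adjacent butterflies share all of their corner qubits, $2k(k-1)+k$ qubits remain.

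Related resources have been studied in several forms. Cluster states support compact patterns for reversing a register \cite{RBB,Raussendorf}, and Freund et al.\ \cite{Freund} showed how to extract $O(n)$ parallel Bell pairs from an $n\times n$ cluster in generic configurations. Bravyi et al.\ \cite{Bravyi} introduced states that support every pairing of their parties, and recent switch designs use hypercube, crossbar and Clos connectivity \cite{Nested,Illiano}. These last constructions are not planar. The Spanke-Bene\v{s} network is optimal among planar networks of $2\times2$ elements, but a graph state need not be built from such elements. To our knowledge, the minimum size of a planar switch has not been determined.

Here we determine it to leading order. Our switch is asymptotically six times smaller than the quoted size of the Rall-Tame switch, and three times smaller than its version with shared corners. The saving has two sources. First, each qubit is split into two Majorana modes that travel separately, and two modes can cross at the cost of a single gate. Second, almost none of the crossings need to be adjustable. We prove a matching lower bound, and obtain the optimal constants for the square and heavy-hex layouts as well. The results are analytical and concern the size of the switch. We report no experiment.

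The paper is organized as follows. Section II reviews the tools we need and states the result. Section III develops the components of the switch. Section IV assembles them and proves optimality. Section V gives the mapping onto processor layouts, and Section VI discusses the limitations.

\section{Background}
\subsection{Measurement-Based Quantum Computing}
The graph state of a simple graph $G=(V,E)$ is
\begin{equation}
\ket{G}=\prod_{uv\in E}CZ_{uv}\ket{+}^{\otimes V}.
\end{equation}
It is stabilized by the operators $K_v=X_v\prod_{u:\,uv\in E}Z_u$. We use three standard rules \cite{Hein,RBB}:
\begin{itemize}
\item \textbf{T1:} Measuring a qubit in the $Z$-basis deletes its vertex.
\item \textbf{T2:} If a vertex has exactly two neighbours and they are not adjacent, measuring it in the $Y$-basis replaces it by an edge between them.
\item \textbf{T3:} If a qubit in any state is joined by a $CZ$ gate to a qubit in $\ket{+}$ and measured in the $X$- or $Y$-basis, its state moves to the second qubit with $H$ or $HS$ applied, respectively. Here $H$ is the Hadamard gate and $S=\mathrm{diag}(1,i)$.
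\end{itemize}
Rules T1 and T2 hold up to known single-qubit Clifford gates, and T3 holds up to a Pauli operator. In each case the measurement outcome changes only a Pauli byproduct. A Pauli byproduct can flip the outcome of a later Pauli measurement but does not change its basis. All the measurements in our constructions can therefore be made simultaneously, with corrections applied at the end. We write $\propto$ for equality up to a phase.

\subsection{Quantum Network Coding}
Let $W$ be a simple graph drawn without crossings in a disc, with $2k$ \emph{terminals} on the boundary circle. Of these, $k$ are sources and $k$ are destinations, in any order. We call $W$ a \emph{planar $k$-switch} if, for every bijection between sources and destinations, local operations on the individual qubits and classical communication (LOCC) convert $\ket{W}$ into the corresponding $k$ Bell pairs. These pairs allow $k$ arbitrary qubit states to be teleported simultaneously. As in Ref.~\cite{Rall}, all requests are known before the measurements begin. By rule T2, subdividing edges of a switch gives another switch.

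\begin{theorem}\label{thm:main}
For each of the following classes and its constant $c$, there is a planar $k$-switch with $ck^2+O(k^{5/3})$ qubits, and every planar $k$-switch in the class has at least $ck^2-O(k)$ qubits.
\begin{center}
\begin{tabular}{lc}
Class of graphs & $c$\\
\hline
All planar graphs & $2/3$\\
Maximum degree at most four & $1$\\
Maximum degree at most three & $4/3$\\
Subgraphs of the square lattice & $1$\\
Subgraphs of the heavy-hex lattice & $10/3$
\end{tabular}
\end{center}
Every planar $k$-switch has at least $2k^2-5k$ edges, and the constructions for the first four classes have $2k^2+O(k^{5/3})$ edges.
\end{theorem}

We prove both directions in a stronger form. The constructions realize every perfect matching of the $2k$ terminals, using one round of Pauli measurements and single-qubit Clifford corrections. The lower bounds allow protocols that succeed with any nonzero probability. If the output need only have fidelity $2^{-\lambda}$ with the $k$ Bell pairs, they weaken by just $O(\lambda k)$.

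\subsection{Medial graphs}
Let $G$ be drawn in a disc with \emph{boundary vertices} $v_1,\dots,v_N$ in order on the circle. Its other vertices are \emph{interior}. Thicken each vertex to a shaded region, and extend the regions of adjacent vertices along their edge until they touch at its midpoint. The borders of these regions form the \emph{medial graph}. It has one vertex of degree four, called a \emph{crossing}, for each edge of $G$. Shaded and unshaded regions alternate around each crossing.

The region of $v_m$ meets the circle in an arc, whose endpoints we call \emph{ends} and number $2m-1$ and $2m$. We write $v(i)$ for the boundary vertex to which end $i$ belongs. A \emph{strand} is a curve of the medial graph that goes straight through every crossing it meets. The strands that reach the circle pair up the $2N$ ends.

We call $G$ \emph{full} if its strands are $N$ simple arcs, any two of which cross exactly once. A full graph has $N(N-1)/2$ edges. Each strand has one end of every other strand on either side of it, so end $i$ is joined to end $i+N$. Such graphs are familiar from the theory of planar electrical networks \cite{CdV,CIM}.

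We need two classical results on routing:
\begin{itemize}
\item \textbf{R1:} Let $\Gamma$ be a connected graph drawn in a disc, with $2n$ ends of degree one on the circle and all other vertices of degree four. Suppose that, for every $t\le n$, at least $t$ edges must be removed to separate any $t$ consecutive ends from the other ends. Then every pairing of the ends is realized by edge-disjoint paths.
\item \textbf{R2:} A $2s$-regular multigraph, with loops counted twice, splits into $s$ spanning $2$-regular subgraphs.
\end{itemize}
R2 is Petersen's theorem \cite{Petersen}. R1 is a case of the Okamura-Seymour theorem \cite{OS}. That theorem gives edge-disjoint paths between prescribed pairs on the outer face of a planar graph under two conditions. The degree of each vertex plus the number of pairs containing it must be even, and every cut must have at least as many edges as the pairs it separates. The first condition clearly holds in R1. It suffices to check the second on cuts with both sides connected \cite{Schrijver}. By planarity, such a cut separates some $t\le n$ consecutive ends from the rest, and hence separates at most $t$ pairs.

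\section{MQNC on planar graphs}
\subsection{Majorana modes on strands}
For each vertex define $\tilde X_v=X_v$ if its degree is even, and $\tilde X_v=Y_v$ if its degree is odd. On the boundary qubits, define Hermitian Pauli operators by
\begin{equation}\label{eq:majorana}
\gamma_i\propto Z_{v(i)}\prod_{m:\,2m\le i}\tilde X_{v_m},\qquad i=1,\dots,2N.
\end{equation}
These are Jordan-Wigner Majorana operators. They anticommute in pairs, and products over different sets of indices are never proportional. If all the indices in a product of even length belong to an interval of boundary vertices, the product acts only on that interval.

\begin{lemma}\label{lem:strand}
Measure $\tilde X_v$ on every interior vertex of $\ket{G}$. If a strand joins ends $i$ and $j$, the boundary qubits are left in an eigenstate of $\gamma_i\gamma_j$, with an eigenvalue known from the outcomes.
\end{lemma}

\emph{Proof.} Since $K_v\propto\tilde X_v\prod_{u:\,uv\in E}Z_uZ_v$, every set $U$ of vertices satisfies
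\begin{equation}\label{eq:cut}
\prod_{v\in U}K_v\propto\prod_{v\in U}\tilde X_v\prod_{uv\in\delta(U)}Z_uZ_v,
\end{equation}
where $\delta(U)$ is the set of edges leaving $U$. Take $i<j$. The strand may cross itself, but the regions into which it cuts the disc can be two-coloured so that the colour changes across it. Let $U$ be the set of vertices with the same colour as the boundary arc from $i$ to $j$. The regions of adjacent vertices lie opposite each other at their crossing. Their colours therefore differ exactly when the strand passes through that crossing once.

The strand always borders one shaded region, and at the crossing of an edge $uv$ it passes between the regions of $u$ and $v$. It thus traces a walk in $G$ from $v(i)$ to $v(j)$, and the edges used an odd number of times are those of $\delta(U)$. The last product in Eq.~\eqref{eq:cut} telescopes to $Z_{v(i)}Z_{v(j)}$. The boundary vertices in $U$ are the $v_m$ with $i<2m\le j$. Comparing with Eq.~\eqref{eq:majorana}, we obtain
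\begin{equation}
\prod_{v\in U}K_v\propto\gamma_i\gamma_j\prod_{v\in U\text{ interior}}\tilde X_v .
\end{equation}
This stabilizer commutes with the measurements, and the outcomes fix the last product. \hfill$\square$

Lemma~\ref{lem:strand} is a version, for graph states with a boundary, of the classical relation between medial strands and the kernel of the Laplacian modulo two \cite{Shank,Godsil}. Related Majorana descriptions are known for surface codes and circle graph states \cite{Sarkar,Harrison}.

\subsection{Programmable crossings}
Four segments meet at the crossing of an edge $uv$. Call them $u_L,u_R,v_L,v_R$, according to the region they border and the side of the edge on which they lie. Subdividing the edge with one extra qubit makes the crossing \emph{programmable}, with three settings:
\begin{itemize}
\item A $Y$-measurement restores the edge by T2. The strands join $u_L$ to $v_R$ and $u_R$ to $v_L$.
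\item A $Z$-measurement removes the edge by T1. The strands join $u_L$ to $u_R$ and $v_L$ to $v_R$.
\item The qubit is kept as an interior vertex, to be measured in Lemma~\ref{lem:strand}. The strands then cross twice, joining $u_L$ to $v_L$ and $u_R$ to $v_R$.
\end{itemize}
These are all three ways of pairing the four segments. Whatever settings are chosen at different crossings, the result is again a planar graph state, up to known single-qubit Clifford gates, and Lemma~\ref{lem:strand} applies to it.

\subsection{Clifford blocks}
To convert modes back into qubits, we use a version of the brickwork state \cite{BFK}. An \emph{$s$-block} is a subgraph of the square lattice with $s$ rows and $O(s)$ columns. It contains all the horizontal edges, each vertex meets at most one vertical edge, and the first column meets none. Measuring all but the last column in suitable $X$- and $Y$-bases moves a state from the first column to the last, and applies any chosen $s$-qubit Clifford unitary up to a Pauli byproduct. The Appendix gives the details.

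\section{The optimal switch}
\subsection{Construction}
Let $M$ be the smallest multiple of six with $M^3-M^2\ge2k$, and set
\begin{equation}\label{eq:params}
s=M^2,\qquad N=Ms=2k+O(k^{2/3}).
\end{equation}
Take any simple full graph $G$ with $N$ boundary vertices, which we call the \emph{core}. Divide its boundary vertices into $M$ \emph{groups} of $s$ consecutive vertices, so that each group has $2s$ ends.

Give end $i$ the \emph{colour} $i \bmod s$. Since $s$ divides $N$, the two ends of a strand have the same colour. Each colour thus consists of $M$ strands and has exactly two ends in every group. The colours play the role of the middle-stage switches of a Clos network \cite{Clos}, but here they all lie in one plane and pass through one another.

The switch $W$ is obtained from $G$ in two steps. First, we make a crossing programmable whenever its two strands have the same colour. Second, we attach an $s$-block to each group, outside the disc, with the group as its first column. The last columns lie on the outer face. We choose $2k$ of their qubits as terminals, at most $s-M$ from each block, which is possible because $M(s-M)\ge2k$.

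There are $sM(M-1)/2=O(k^{4/3})$ programmable crossings, and the blocks have total size $O(Ms^2)=O(k^{5/3})$. Hence
\begin{equation}\label{eq:size}
\begin{split}
|V(W)|&=|V(G)|+O(k^{5/3}),\\
|E(W)|&=\tbinom N2+O(k^{5/3})=2k^2+O(k^{5/3}).
\end{split}
\end{equation}
The degree of each boundary vertex of $G$ rises by one, the interior degrees are unchanged, and the new vertices have degree at most three.

\subsection{Teleportation}
We now show that $W$ supplies Bell pairs for any perfect matching of its terminals. The gates of the blocks commute with measurements on the non-boundary qubits of the core. We may therefore treat the core as being measured first, with its boundary qubits then entering the blocks.

Let $r_{pq}$ be the number of requested pairs between groups $p$ and $q$. Form a multigraph on the groups by placing $2r_{pq}+1$ edges between $p\ne q$ whenever $r_{pq}>0$, and $2r_{pp}$ loops at $p$. Every degree is at most $2(s-M)+M-1\le2s$. The sum of the degrees is even, so we can add dummy edges and loops until every degree equals $2s$. By R2, the multigraph splits into $s$ spanning $2$-regular subgraphs, and we assign one to each colour. A colour has two ends in each group, so its subgraph can be read as a pairing of its $2M$ ends.

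Consider the graph formed by the strands of one colour, ignoring their crossings with other colours. It is connected, since any two strands cross. Any $t\le M$ consecutive ends lie on $t$ different strands, which are edge-disjoint paths to the other ends. By R1, the required pairing is realized by edge-disjoint paths. All crossings in this graph are programmable, so we can set them to make the strands follow these paths. Different colours do not interfere, because they pass straight through one another.

The resulting strands connect the groups exactly as the multigraph prescribes. We now make the measurements of Lemma~\ref{lem:strand}. For groups $p\ne q$ with $r=r_{pq}>0$, there are $2r+1$ strands joining ends $i_0,\dots,i_{2r}$ of $p$ to ends $j_0,\dots,j_{2r}$ of $q$, in that order. For $a=1,\dots,r$, define Hermitian operators on group $p$ by
\begin{equation}\label{eq:logical}
x_a\propto\gamma_{i_0}\gamma_{i_1}\cdots\gamma_{i_{2a-1}},\qquad
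z_a\propto\gamma_{i_{2a-1}}\gamma_{i_{2a}}.
\end{equation}
Define $x'_a$ and $z'_a$ on group $q$ in the same way from the $j$'s. Two even products of Majorana operators anticommute exactly when they share an odd number of indices. Thus $x_a$ anticommutes with $z_a$, and all other pairs in Eq.~\eqref{eq:logical} commute. Moreover, $x_ax'_a$ and $z_az'_a$ are proportional to products of the operators $\gamma_{i_l}\gamma_{j_l}$, so their values are known by Lemma~\ref{lem:strand}.

For each requested pair within group $p$, we use two strands that return to $p$. They give two commuting operators $\gamma_i\gamma_j$ of known value on that group.

Within a group, the operators chosen for different partner groups and for different returning strands involve disjoint sets of ends. They therefore commute with one another, and the whole collection is independent. Any two independent lists of Pauli operators with the same commutation relations are related by a Clifford unitary. We program each block with a unitary that sends $(x_a,z_a)$ to $(X,Z)$ on the terminal of the $a$th pair, and likewise for the primed operators. The two operators of an internal pair are sent to $XX$ and $ZZ$ on its terminals. Any known single-qubit Clifford gates on the boundary are absorbed in this unitary.

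Every requested pair now has known values of $XX$ and $ZZ$, and is a Bell pair after a Pauli correction. The unused outputs are in a product state with the terminals and can be measured in any basis. Hence $W$ is a planar $k$-switch.

\subsection{Choice of core}
All full graphs with $N$ boundary vertices have the same number of edges. The number of qubits is therefore minimized by making the average degree as large as possible.

\emph{Triangular core.} Represent the triangular lattice by the integer points of the plane $a+b+c=0$. Two points are adjacent if they differ by a permutation of $(1,-1,0)$. Let $G_6$ be the subgraph induced on the equilateral triangle
\begin{equation}
D=\{(a,b,c):\ a\ge b\ge c\ge a-N\}.
\end{equation}
Each side of $D$ is a mirror line of the lattice that contains no edge. One side holds the points $(m,m,-2m)$ for $0\le m\le N/3$, and the other two are congruent to it. In total the sides hold $N$ lattice points, which we take as boundary vertices.

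In the infinite lattice, the strands are the lines on which one coordinate is a fixed half-integer. An edge that passes from the interior of $D$ to its exterior is perpendicular to a side and has its midpoint there. Removing this edge reflects the strand that reaches the midpoint. The strands of $G_6$ are thus the half-integer lines in $D$, reflected at these midpoints and ending where they meet a side elsewhere.

The triangle $D$ is a fundamental domain for the group generated by permutations of the coordinates and translations by $N$ times a lattice vector \cite{Humphreys}. Reducing coordinates modulo $N$ therefore identifies $D$ with the multisets of three elements of $\mathbb{R}/N\mathbb{Z}$ that sum to zero. The sides correspond to multisets with a repeated element. For each of the $N$ half-integers $u$ modulo $N$, consider
\begin{equation}
\sigma_u=\big\{\{u,t,-u-t\}:\ t\in\mathbb{R}/N\mathbb{Z}\big\}.
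\end{equation}
This is a circle modulo the reflection $t\mapsto-u-t$, and hence a simple arc. Its endpoints are given by $2t\equiv-u$. It touches the boundary at just one other point, the edge midpoint $\{u,u,-2u\}$, where it is reflected. These arcs cover the half-integer lines in $D$, so they are the strands.

For $u\not\equiv u'$, the arcs $\sigma_u$ and $\sigma_{u'}$ share only the point $\{u,u',-u-u'\}$. Its third entry is an integer, so the entries are distinct and the point is a crossing inside $D$. Hence $G_6$ is full. The same arithmetic underlies the line arrangements of F\"uredi and Pal\'asti \cite{Furedi}.

All but $O(N)$ vertices of $G_6$ have degree six, so $|V(G_6)|=N^2/6+O(N)$. By Eqs.~\eqref{eq:params} and \eqref{eq:size}, the switch has $\frac23k^2+O(k^{5/3})$ qubits.

\emph{Honeycomb core.} Exchanging the shaded and unshaded regions gives the dual graph $G_3$, which has the same strands and is also full. To describe it, take the part of the dual honeycomb lattice that lies in $D$. Each side contains $N/3$ honeycomb edges, one between each two consecutive boundary vertices of $G_6$. The two endpoints of such an edge lie in the same unshaded region, and each has one other edge in $D$. Contracting these $N$ edges gives $G_3$, with the contracted edges as boundary vertices.

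The graph is simple, its boundary vertices have degree two, and its interior vertices have degree three. Hence $|V(G_3)|=N^2/3+O(N)$. The switch has maximum degree three and $\frac43k^2+O(k^{5/3})$ qubits.

\emph{Square core.} Let $n=N/2$. The graph $G_4$ has rows $1,\dots,n$ and columns $0,\dots,n$, with all horizontal edges and with all vertical edges except those of column $n$. Columns $0$ and $n$ are the boundary. This is essentially the pattern that reverses a register in Ref.~\cite{Raussendorf}.

Two strands flank each row, and we number their positions $1,\dots,2n$ from the top. The vertical edges of a column exchange positions $2y$ and $2y+1$. The horizontal edges between two columns exchange positions $2y-1$ and $2y$. There are $2n$ such rounds. Place position $i$ at depth $i-\frac12$. The strand that starts there follows
\begin{equation}\label{eq:traj}
h_i(t)=i-\tfrac12+(-1)^it,\qquad 0\le t\le2n,
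\end{equation}
folded into $[0,2n]$ by reflection. Two strands cross when $h_i\pm h_j\equiv0\pmod{4n}$. One of these two combinations is constant and nonzero modulo $4n$. The other starts at an odd integer and changes at rate $\pm2$, so it vanishes modulo $4n$ exactly once. Hence $G_4$ is full. It has $n(n+1)$ vertices, and the switch has maximum degree four and $k^2+O(k^{5/3})$ qubits.

\subsection{Optimality}
Let $\lambda\ge0$ be an integer. Suppose that, for each bijection, some LOCC protocol on $\ket W$ produces with nonzero probability a state of fidelity at least $2^{-\lambda}$ with the required Bell pairs. Exact switches have $\lambda=0$. We discard any components of $W$ that contain no terminal.

We first bound the size of separators. Let $A$ be a set of at most $k$ terminals. Let $Q$ be a set of vertices meeting every path from $A$ to another terminal, endpoints included. We claim that
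\begin{equation}\label{eq:sep}
|Q|\ge|A|-\lambda .
\end{equation}
Put $A$, together with the components of $W-Q$ that meet $A$, on one side of a bipartition. All other terminals lie on the opposite side, and every edge across the bipartition has an endpoint in $Q$. The $CZ$ gates at one vertex together have operator Schmidt rank at most two. The Schmidt rank of $\ket W$ is therefore at most $2^{|Q|}$, and no branch of an LOCC protocol can increase it.

Because $|A|\le k$, some bijection matches every member of $A$ to a terminal outside $A$. Its target state has $2^{|A|}$ equal Schmidt coefficients. The fidelity with it is at most $2^{|Q|-|A|}$ \cite{Terhal}, which proves Eq.~\eqref{eq:sep}. The rest of the argument uses only this inequality and planarity, and also holds for multigraphs.

Next, take the terminals as boundary vertices, so that the medial graph of $W$ has $4k$ ends. Let $I$ be a set of $t\le2k$ consecutive ends. Suppose that removing $r$ edges of the medial graph separates $I$ from the other ends. We claim that
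\begin{equation}\label{eq:medialcut}
r\ge t-2\lambda-2 .
\end{equation}
By planar duality, there is a simple curve across the disc that separates $I$ from the other ends, avoids the crossings, and meets at most $r$ medial edges. Let $e\in\{0,1,2\}$ be the number of its endpoints that lie in shaded regions. The regions along the curve alternate, so at most $(r+e)/2$ of them are shaded. Let $Q$ be the corresponding vertices. A path of $W$ that avoids $Q$ cannot cross the curve.

Exactly $(t+e)/2\le k+1$ terminals have an end in $I$. Of these, $e$ lie at the endpoints of the curve and belong to $Q$. Let $A$ be the set of these $(t+e)/2$ terminals. If it has $k+1$ members, then $e=2$ and we remove one endpoint terminal from it. In either case $Q$ separates $A$ from the other terminals. Equation~\eqref{eq:sep} gives $(r+e)/2\ge(t+e)/2-1-\lambda$, which is Eq.~\eqref{eq:medialcut}.

Now extend each end radially outwards, and draw $\lambda+1$ concentric circles across these $4k$ radial lines. This gives a connected graph $\Gamma$ with $|E(W)|+4k(\lambda+1)$ crossings. Consider a set of edges of $\Gamma$ that separates $I$ from the other ends. There are two cases.
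\begin{itemize}
\item The set contains at least two edges of every circle. Its remaining edges separate $I$ in the original medial graph, so by Eq.~\eqref{eq:medialcut} it has at least $t$ edges in total.
\item Some circle loses at most one edge and stays connected. Then either all the ends in $I$ or all the other ends are cut off from that circle, each along its own radial line. This takes at least $\min(t,4k-t)=t$ edges.
\end{itemize}

Thus R1 applies to $\Gamma$, and there are $2k$ edge-disjoint paths joining each end to the opposite one. Any two of these paths have interleaved endpoints, so they meet at a crossing. Each crossing lies on at most two paths. There are therefore at least $\binom{2k}{2}$ crossings, and
\begin{equation}\label{eq:lower}
|E(W)|\ge2k^2-(4\lambda+5)k .
\end{equation}
This final count is a form of the discrete filling-area inequality for discs \cite{Cossarini}. Triangulated fillings with the same vertex density as $G_6$ were constructed, for that geometric problem, by He \cite{He}.

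A simple planar graph has $|E|\le3|V|$, and a graph of maximum degree $\Delta$ has $|E|\le\Delta|V|/2$. Equation~\eqref{eq:lower} now gives the lower bounds for the first four classes of Theorem~\ref{thm:main}.

\section{Mapping the switch onto processor layouts}
It remains to place the whole switch, including its programmable crossings and blocks, on a fixed lattice without changing the leading term.

\subsection{Square grid}
Use the core $G_4$. Since $M$ is even, each of its two boundary columns splits into $M/2$ groups, and the blocks extend the rows to the left and right.

Strands of the same colour start at positions $i\equiv j\pmod s$, which have the same parity. By Eq.~\eqref{eq:traj}, they cross where $h_i+h_j\equiv0\pmod{4n}$, that is, where $h_i\equiv(i-j)/2\pmod{2n}$. The folded depth is thus a multiple of $s/2$, which is even. Every programmable crossing is therefore a vertical edge between rows $y$ and $y+1$, with $y$ a multiple of $s/4$.

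Insert an extra lattice row in each of these fewer than $2M$ gaps, and use it to subdivide all the vertical edges there. Extra qubits that are not needed for programming are removed by T2. The switch is now a subgraph of a rectangle with $k+O(k^{2/3})$ rows and $k+O(k^{2/3})$ columns, and it still has $2k^2+O(k^{5/3})$ edges. All the sources may be placed on the left side and all the destinations on the right.

\subsection{Heavy-hex layout}
The heavy-hex lattice \cite{Chamberland} is the honeycomb lattice with an extra qubit on every edge. Use the core $G_3$. The honeycomb patch in $D$ is a subdivision of $G_3$, if we take one endpoint of each side edge as the boundary vertex. In the heavy-hex lattice every edge is subdivided again, so the programmable crossings need no additional space. Since $3$ divides $M$, each side of $D$ holds a whole number of groups.

To attach the blocks to a side, draw the honeycomb as a brick wall. Its vertices are $(x,y)\in\mathbb Z^2$, all edges along $x$ are present, and $(x,y)$ is joined to $(x,y+1)$ when $x+y$ is even. The side is the line $x=0$, the exterior is $x>0$, and the boundary vertices are $(0,2m)$. The block row that starts at $(0,2m)$ runs along $y=2m$. A vertical edge in column $l$ of the block is realized by the path
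\begin{equation}
\begin{split}
(2l,2m)&\to(2l,2m+1)\to(2l+1,2m+1)\\
&\to(2l+1,2m+2).
\end{split}
\end{equation}
Each block vertex meets at most one vertical edge, so it can be placed at $x=2l$ or $x=2l+1$ as required. This embeds a subdivision of the blocks in three disjoint rectangles of depth $O(s)$, erected on the sides of $D$.

We obtain a subdivision of $W$ in the heavy-hex lattice, which is a switch by T2 and needs no entangling gates after its preparation. The triangle contains $N^2/3+O(N)$ vertex qubits and $N^2/2+O(N)$ edge qubits, and the rectangles contain $O(Ns)$ qubits. The total is
\begin{equation}
\tfrac56N^2+O(Ns)=\tfrac{10}{3}k^2+O(k^{5/3}).
\end{equation}

For the lower bound, take any switch that is a subgraph of the heavy-hex lattice. Repeatedly delete non-terminals of degree at most one, and replace non-terminals of degree two by edges. A separator in the reduced multigraph is also one in the original, so Eq.~\eqref{eq:sep} is preserved. The number $E'$ of remaining edges therefore obeys Eq.~\eqref{eq:lower}.

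All remaining non-terminals have degree three, and the terminals have total degree at most $6k$. There are thus at least $(2E'-6k)/3$ non-terminals, and at least $E'-6k$ edges that do not meet a terminal. Each of these edges contained a further qubit, because sites of degree three are never adjacent in the heavy-hex lattice. The switch has at least
\begin{equation}
\tfrac53E'-8k\ge\tfrac{10}{3}k^2-O\big((\lambda+1)k\big)
\end{equation}
qubits. This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}
We have found the leading cost of non-blocking switching with planar graph states. Crossing two Bell pairs amounts to four crossings of Majorana modes, and so costs four controlled phase gates. Asymptotically, the ability to choose the pairing adds nothing to this cost. For the Bell pairs of a complete reversal, the switch therefore spends four gates and $4/3$ qubits per crossing, whereas a network of butterflies spends seven gates and at least four qubits. Equation~\eqref{eq:lower} shows that non-Pauli measurements, adaptivity and post-selection cannot improve the leading term.

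The advantage is asymptotic. We have not optimized the $O(k^{5/3})$ term, and for small $k$ the switch of Ref.~\cite{Rall} is smaller. Our switch is also not fault tolerant. Its Bell pairs depend on many measurement outcomes, so a lower qubit count does not by itself imply higher fidelity on a noisy processor. The lower bounds concern a planar graph state prepared before the request, with terminals on its boundary. They do not cover protocols that reuse qubits or apply further entangling gates.

Several questions remain. The second-order term lies between $-O(k)$ and $O(k^{5/3})$, and its true size is unknown. For maximum degree five, Eq.~\eqref{eq:lower} gives a lower bound of $\frac45k^2-O(k)$, which would be attained asymptotically by a suitable family of nearly $5$-regular full graphs. It would also be useful to know how much can be saved by placing terminals in the interior of the chip.

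\section*{Appendix}
Here we construct the $s$-block. Take rows $1,\dots,s$ and columns $0,\dots,168s+3$, with all horizontal edges. For $j=0,\dots,14s-1$, join the pairs of rows $(1,2),(3,4),\dots$ in columns $12j+3$ and $12j+6$. Join the pairs $(2,3),(4,5),\dots$ in columns $12j+9$ and $12j+12$. By T3, measuring a column applies a $CZ$ gate for each of its vertical edges, followed by $H$ or $HS$ on each row, as we choose.

Modulo Pauli operators and phases, the single-qubit Clifford group is the symmetric group $S_3$. The gate $H$ is a transposition $\tau$, and $HS$ is a $3$-cycle $\kappa$. The products $\kappa^3$, $\tau\tau\kappa$, $\tau\kappa\tau$, $\kappa\tau\kappa$, $\kappa\kappa\tau$ and $\tau\kappa\kappa$ are all six elements. Three steps along a row therefore implement any single-qubit Clifford gate.

In each period of twelve columns, every pair of neighbouring rows receives two successive $CZ$ gates, with arbitrary single-qubit Clifford gates before, between and after them. With the identity between them, the two gates cancel. With $\sqrt X$ on one row between them, they give
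\begin{equation}
CZ\,(\sqrt X\otimes I)\,CZ\propto e^{-i\frac\pi4X\otimes Z},
\end{equation}
which equals a CNOT gate up to single-qubit Clifford gates. One period thus implements any layer of disjoint nearest-neighbour CNOT gates, together with single-qubit Clifford gates. Maslov and Roetteler \cite{Maslov} showed that every $s$-qubit Clifford unitary has a nearest-neighbour circuit on a line with at most $14s-4$ layers of two-qubit gates. The $14s$ periods and the three final steps therefore suffice.

\begin{thebibliography}{99}
\bibitem{Kimble} H. J. Kimble, Nature \textbf{453}, 1023 (2008).
\bibitem{Wehner} S. Wehner, D. Elkouss, and R. Hanson, Science \textbf{362}, eaam9288 (2018).
\bibitem{Hayashi} M. Hayashi, K. Iwama, H. Nishimura, R. Raymond, and S. Yamashita, Quantum network coding, in \emph{Proc. STACS} (2007).
\bibitem{Kobayashi} H. Kobayashi, F. Le Gall, H. Nishimura, and M. R\"otteler, General scheme for perfect quantum network coding with free classical communication, in \emph{Proc. ICALP} (2009).
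\bibitem{Matsuo} T. Matsuo, T. Satoh, S. Nagayama, and R. Van Meter, Phys. Rev. A \textbf{97}, 062328 (2018).
\bibitem{Pathumsoot} P. Pathumsoot et al., Phys. Rev. A \textbf{101}, 052301 (2020).
\bibitem{Rall} H. Rall and M. Tame, Demonstration of teleportation across a quantum network code, arXiv:2210.02878 (2022).
\bibitem{Spanke} R. A. Spanke and V. E. Bene\v{s}, Appl. Opt. \textbf{26}, 1226 (1987).
\bibitem{RBB} R. Raussendorf, D. E. Browne, and H. J. Briegel, Phys. Rev. A \textbf{68}, 022312 (2003).
\bibitem{Raussendorf} R. Raussendorf, Phys. Rev. A \textbf{72}, 052301 (2005).
\bibitem{Freund} J. Freund, A. Pirker, and W. D\"ur, Flexible quantum data bus for quantum networks, arXiv:2404.06578 (2024).
\bibitem{Bravyi} S. Bravyi, Y. Sharma, M. Szegedy, and R. de Wolf, Generating $k$ EPR-pairs from an $n$-party resource state, arXiv:2211.06497 (2022).
\bibitem{Nested} J. Miguel-Ramiro, M. F. Mor-Ruiz, and W. D\"ur, Universal nested quantum switch, arXiv:2603.00236 (2026).
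\bibitem{Illiano} J. Illiano, C. De Risi, A. S. Cacciapuoti, and M. Caleffi, Quantum routers: a switching-fabric framework for quantum-native forwarding, arXiv:2606.17773 (2026).
\bibitem{Hein} M. Hein, J. Eisert, and H. J. Briegel, Phys. Rev. A \textbf{69}, 062311 (2004).
\bibitem{CdV} Y. Colin de Verdi\`ere, Comment. Math. Helv. \textbf{69}, 351 (1994).
\bibitem{CIM} E. B. Curtis, D. Ingerman, and J. A. Morrow, Linear Algebra Appl. \textbf{283}, 115 (1998).
\bibitem{Petersen} J. Petersen, Acta Math. \textbf{15}, 193 (1891).
\bibitem{OS} H. Okamura and P. D. Seymour, J. Combin. Theory Ser. B \textbf{31}, 75 (1981).
\bibitem{Schrijver} A. Schrijver, \emph{Combinatorial Optimization} (Springer, 2003), Chaps. 70 and 74.
\bibitem{Shank} H. Shank, The theory of left-right paths, in \emph{Combinatorial Mathematics III}, Lecture Notes in Mathematics Vol. 452 (Springer, 1975).
\bibitem{Godsil} C. Godsil and G. Royle, \emph{Algebraic Graph Theory} (Springer, 2001), Chap. 17.
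\bibitem{Sarkar} R. Sarkar and T. J. Yoder, A graph-based formalism for surface codes and twists, arXiv:2101.09349 (2021).
\bibitem{Harrison} B. Harrison, V. Iyer, O. Parekh, K. Thompson, and A. Zhao, Fermionic insights into measurement-based quantum computation, arXiv:2510.05557 (2025).
\bibitem{BFK} A. Broadbent, J. Fitzsimons, and E. Kashefi, Universal blind quantum computation, in \emph{Proc. FOCS} (2009).
\bibitem{Clos} C. Clos, Bell Syst. Tech. J. \textbf{32}, 406 (1953).
\bibitem{Humphreys} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups} (Cambridge University Press, 1990), Chap. 4.
\bibitem{Furedi} Z. F\"uredi and I. Pal\'asti, Proc. Amer. Math. Soc. \textbf{92}, 561 (1984).
\bibitem{Terhal} B. M. Terhal and P. Horodecki, Phys. Rev. A \textbf{61}, 040301 (2000).
\bibitem{Cossarini} M. Cossarini, Discrete surfaces with length and area and minimal fillings of the circle, arXiv:2009.02415 (2020).
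\bibitem{He} R. He, An upper bound for discrete isometric filling of cycles, arXiv:2605.08909 (2026).
\bibitem{Chamberland} C. Chamberland, G. Zhu, T. J. Yoder, J. B. Hertzberg, and A. W. Cross, Phys. Rev. X \textbf{10}, 011022 (2020).
\bibitem{Maslov} D. Maslov and M. Roetteler, IEEE Trans. Inf. Theory \textbf{64}, 4729 (2018).
\end{thebibliography}

\end{document}
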